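\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CFl}{\mathbb{CF}^-}
\newcommand{\HFl}{\mathbb{HF}^-}
\newcommand{\tHFl}{\underline{\mathbb{HF}}^-}
\newcommand{\HF}{\mathbf{HF}^-}
\newcommand{\tHF}{\underline{\mathbf{HF}}^-}
\newcommand{\s}{\mathbf s}
\newcommand{\ts}{\mathbf t}
\newcommand{\bN}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\SpinC}{Spin^c}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
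\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Cobordism maps and twisted coefficients in lattice homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the isomorphisms between the lattice homology and the
Heegaard Floer homology of the subgraphs of a plumbing tree can be
chosen to commute with cobordism maps, one $\SpinC$ structure at a time,
whenever the incoming end is a rational homology sphere. We also show
that the two theories agree with totally twisted coefficients, for every
plumbing tree and every $\SpinC$ structure.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer theory \cite{OSz1, OSz2, OSz4} assigns a module $\HF(Y)$
to a closed oriented 3-manifold, and a map $F_{W,\ts}$ to a cobordism $W$
with a $\SpinC$ structure $\ts$. When $b_1(Y)>0$ there is also a finer
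module $\tHF(Y)$, defined with totally twisted coefficients. For the
boundary $Y_G$ of a negative definite plumbing tree $G$ with at most one
bad vertex, Ozsv\'ath and Szab\'o \cite{OSzplum} computed $\HF(Y_G)$ by
means of cobordism maps. N\'emethi \cite{NemAR, Nem} developed their
description into the \emph{lattice homology} $\HFl(G)$, and conjectured
that it is isomorphic to $\HF(Y_G)$ in general.

Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} used the link surgery formula
of Manolescu and Ozsv\'ath \cite{MO} to construct a spectral sequence
from $\HFl(G)$ to $\HF(Y_G)$, for any plumbing tree. Zemke \cite{ZemL}
then proved the conjecture over $\F=\Z/2\Z$: the two
$\F[[U]]$-modules are isomorphic, and the isomorphism is relatively
graded if $b_1(Y_G)=0$. (See \cite{BLZ} for a version for links and
\cite{Khan} for a recent application.) His theorem concerns one graph at
a time, with untwisted coefficients. It does not compare the cobordism
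maps of the two theories, and the difficulty of finding an isomorphism
which commutes with such maps is discussed in \cite[Section~1.2]{ZemL}.

In this paper we construct such isomorphisms. If $G'\subset G''$ are
plumbing graphs, there is a 2-handle cobordism $W(G',G'')$ from $Y_{G'}$
to $Y_{G''}$. A $\SpinC$ structure $\ts$ on it determines an inclusion of
lattice complexes, and we write $I_{\ts}$ for the induced map on homology
(see Section~\ref{sec:review}). All groups are completed with respect to
$U$. Our first result is:

\begin{thm}\label{thm:main}
Let $G$ be a plumbing forest of spheres, with arbitrary framings. There
are isomorphisms of $\F[[U]]$-modules
\[
\varphi_{G'}\colon \HFl(G')\longrightarrow \HF(Y_{G'}),
\]
one for each subgraph $G'\subset G$, with the following properties.
\begin{itemize}
\item Each $\varphi_{G'}$ respects the splittings by $\SpinC$ structures.
\item The spectral sequence of \cite{OSS} collapses at $E_2$, and
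  $\varphi_{G'}$ splits its filtration.
\item If $G'\subset G''\subset G$ and $Y_{G'}$ is a rational homology
  sphere, then for every $\SpinC$ structure $\ts$ on $W=W(G',G'')$
  \begin{equation}\label{eq:natural}
  F_{W,\ts}\circ\varphi_{G'}=\varphi_{G''}\circ I_{\ts}.
  \end{equation}
\end{itemize}
The homogeneous parts of the $\varphi_{G'}$ are isomorphisms preserving
the Maslov grading (absolute or relative, according to the $\SpinC$
structure). They satisfy \eqref{eq:natural} when $\ts|_{Y_{G''}}$ is
torsion.
\end{thm}

For negative definite $G$ the third property applies to all pairs of
subgraphs. The case $G'=\emptyset$ shows that $\varphi_G$ extends the map
of \cite{OSzplum}, which sends a characteristic vector to the
corresponding relative invariant of the plumbed 4-manifold. The collapse
of the spectral sequence alone would give \eqref{eq:natural} only on
associated graded modules.

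The second result is N\'emethi's conjecture with totally twisted
coefficients. It has no hypothesis on the intersection form or on
$c_1(\s)$. The ring $S$ below is the completed group ring of the second
homology of the plumbed 4-manifold; see Sections~\ref{sec:background}
and~\ref{sec:review}.

\begin{thm}\label{thm:twisted}
For every plumbing forest $G$ and every $\s\in\SpinC(Y_G)$ there is an
isomorphism of $S$-modules
\[
\tHFl(G,\s)\cong\tHF(Y_G,\s).
\]
\end{thm}

We start from Zemke's model of the surgery complex \cite{ZemB, ZemL}. It
differs from the lattice complex by a correction term which appears each
time two branches of the tree are joined. Zemke removes these terms one
graph at a time. Our main step, Theorem~\ref{thm:key}, removes them for
all inputs at once, by an isomorphism which is natural up to homotopy.
Changing a coefficient system and attaching a 2-handle both act by
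morphisms of the inputs, and so both theorems follow. The isomorphism is
written down from a Smith normal form over a valuation ring of rank two,
and its naturality is checked with a residue pairing. This pairing is
Serre duality on the Tate curve, in the adelic form of \cite{Tate}; the
relation of that curve to the Floer theory of the torus is due to Lekili
and Perutz \cite{LP}. We prove the duality statement we need directly.

\begin{rem}
Two questions are left open. First, Zemke \cite{ZemL} conjectures that
the two theories agree as modules over the exterior algebra of
$H_1(Y_G)/\mathrm{Tors}$. We do not prove this;
Corollary~\ref{cor:action} gives a partial result, and
Remark~\ref{rem:odd} identifies the obstacle. Second, we do not prove
\eqref{eq:natural} when $b_1(Y_{G'})>0$. The algebraic result behind it,
Theorem~\ref{thm:functor}, needs no such restriction. The restriction
comes from the form in which we quote \cite[Section~14]{MO}.
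\end{rem}

Section~\ref{sec:background} sets up notation and
Section~\ref{sec:review} recalls lattice homology. In
Section~\ref{sec:modules} we describe the two theories in terms of
surgery modules. Section~\ref{sec:key} contains the main step, and in
Section~\ref{sec:proofs} we deduce the two theorems.

\section{Background}\label{sec:background}

Let $G$ be a forest with vertex set $V$ and framings $m_v\in\Z$. It
determines a framed link $L_G\subset S^3$, whose trace $X_G$ has boundary
$Y_G$. We identify $H_2(X_G)$ with the free abelian group on $V$, write
$e_v$ for the dual basis of $H^2(X_G)$, and put
$v^*=m_ve_v+\sum_{u\sim v}e_u$, the sum being over the neighbours of $v$.
Let $\Char(G)\subset H^2(X_G)$ be the set of characteristic vectors. A
\emph{subgraph} always means the full subgraph on a set of vertices, with
the same framings. For $G'\subset G''$ we have
\[
\SpinC(Y_{G'})=\Char(G')/\langle 2v^*: v\in G'\rangle,\qquad
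\SpinC(W(G',G''))=\Char(G'')/\langle 2v^*: v\in G'\rangle .
\]

Let $S=\F[T_v^{\pm1}: v\in V][[U]]$. A class $\eta\in H^1(Y_G)$ acts on
$S$ by $\prod_v T_v^{\eta(\mu_v)}$, where $\mu_v$ is the oriented
meridian of the component $v$. We write $\tHF(Y_G,\s)$ for the Heegaard
Floer homology with these coefficients. Since
$H^1(Y_G)\cong H_2(Y_G)$ is a direct summand of $H_2(X_G)$, this is the
totally twisted group of \cite{OSz2}, completed and with some free
variables adjoined. Setting those variables equal to $1$ recovers the
usual group.

We work in characteristic two, and $[f,g]$ stands for $fg+gf$.

\section{Review of lattice homology}\label{sec:review}

We use the conventions of \cite{OSS}. For $K\in\Char(G)$ and
$J\subset V$, regard $J$ as the sum of its elements and put
$f(K,J)=\frac12(K(J)+J\cdot J)$. For $v\in E\subset V$ put
$g(K,E)=\min_{J\subset E}f(K,J)$ and
\[
a_v=g(K,E-v)-g(K,E),\qquad b_v=f(K,\{v\})+g(K+2v^*,E-v)-g(K,E).
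\]
The complex $\CFl(G)$ is the direct product of copies of $\F[[U]]$
indexed by the pairs $[K,E]$, with
\begin{equation}\label{eq:lattice}
\partial[K,E]=\sum_{v\in E}\Big(U^{a_v}[K,E-v]+U^{b_v}[K+2v^*,E-v]\Big).
\end{equation}
Its homology is $\HFl(G)$. It splits according to the class of $K$ in
$\SpinC(Y_G)$, and it has the \emph{$\delta$-grading}
$\delta[K,E]=|E|$ as well as a Maslov grading. If we replace $\F[[U]]$
by $S$ and multiply the second term of \eqref{eq:lattice} by $T_v$, we
obtain the \emph{twisted lattice homology} $\tHFl(G)$.

Suppose that $G'\subset G''$ and that $Y_{G'}$ is a rational homology
sphere. Let $\ts\in\SpinC(W(G',G''))$, viewed as a subset of
$\Char(G'')$. Restriction is a bijection from $\ts$ to the class
$\ts|_{Y_{G'}}\subset\Char(G')$. So the pairs $[K,E]$ with $K\in\ts$ and
$E\subset G'$ span a subcomplex of $\CFl(G'')$ which is a copy of
$\CFl(G',\ts|_{Y_{G'}})$. Its inclusion induces the map $I_{\ts}$.

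\section{Surgery modules}\label{sec:modules}

Up to notation, the definitions in this section come from \cite{ZemB}.

\subsection{Modules}
Put
\[
R=\F[[w,z]],\qquad A=\F[T^{\pm1}][[U]],\qquad
A_\pm=\F((T^{\pm1}))[[U]],
\]
with $U=wz$ in $R$. Define $\sigma\colon R\to A_+$ and
$\tau\colon R\to A_-$ by
\[
\sigma(w)=UT^{-1},\quad\sigma(z)=T,\qquad
\tau(w)=T^{-1},\quad\tau(z)=UT.
\]
Our complexes are $\Z/2\Z$-graded and are direct products of countably
many copies of the ground ring, indexed by a chosen basis. Maps are given
by matrices which, modulo each power of $U$, have finitely many nonzero
entries in every row. Tensor products are formed on the bases.

\begin{defn}
A \emph{module} $M$ consists of complexes $M_0$ over $R$ and $M_1$ over
$A$, with even chain maps $\sigma_M\colon M_0\otimes A_+\to M_+$ and
$\tau_M\colon M_0\otimes A_-\to M_-$, where $M_\pm=M_1\otimes A_\pm$. It
is \emph{coherent} if both bases are finite and $\sigma_M,\tau_M$ are
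homotopy equivalences.
\end{defn}

The complex of morphisms from $M$ to $M'$ consists of quadruples
$f=(f_0,f_1,f_\sigma,f_\tau)$, where $f_i\colon M_i\to M_i'$, and
$f_\sigma,f_\tau$ map $M_0\otimes A_\pm$ to $M'_\pm$. Its differential is
\[
\big([d,f_0],\ [d,f_1],\ [d,f_\sigma]+\sigma_{M'}f_0+f_1\sigma_M,\
[d,f_\tau]+\tau_{M'}f_0+f_1\tau_M\big).
\]
From now on a \emph{morphism} is a cycle in this complex.

A \emph{$\delta$-grading} on $M$ is a lift of the parity to $\Z$ which is
lowered by one by $d$ and preserved by $\sigma_M$ and $\tau_M$. Let $\Pi$
be an abelian group with two marked elements $t,\kappa$, and put
$\deg z=\deg T=t=-\deg w$. A \emph{$\Pi$-grading} on $M$ is a grading of
the bases for which $d$ and $\sigma_M$ have degree $0$ and $\tau_M$ has
degree $\kappa$.

\subsection{Operations on modules}
Let $D_m$ be the module $(R,A)$ with $d=0$, $\sigma=1$ and $\tau=T^m$.
The tensor product $M\otimes P$ is formed componentwise. For a complex
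over $A$ or $A_-$, differentiating the matrix of $d$ gives chain maps
\[
\Phi=\partial_U(d),\qquad \cA=T\partial_T(d).
\]
The \emph{corrected product} $M\otimes'P$ is $M\otimes P$ with the map
$\tau_M\otimes\tau_P$ replaced by
\begin{equation}\label{eq:omega}
(1+\omega)\circ(\tau_M\otimes\tau_P),\qquad
\omega=(\Phi_M\otimes1+1\otimes\Phi_P)\circ(1\otimes\cA_P).
\end{equation}
For a morphism $f$, the module $\Cone(f)\otimes'P$ is the cone of a
morphism, which we call $f\otimes'1$; we define $1\otimes'g$ in the same
way. Like any box tensor product, $\otimes'$ is a bifunctor on the
homotopy category. Note that $\omega$ preserves $\Pi$-gradings and lowers
$\delta$-gradings by two.

Next we describe the Hopf link. Take a second copy of the rings, denoted
with primes, with the same $U$. Let $H_{00}$ be generated by $a$ and $b$,
with relations $wa=z'b$ and $zb=w'a$. Let $H_{10}$, $H_{01}$, $H_{11}$ be
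obtained by inverting $z=T$, $z'=T'$, or both. The maps $\sigma,\sigma'$
are the localizations, and $\tau,\tau'$ are the semilinear maps with
\[
\tau(a)=z'a,\quad\tau(b)=T^{-1}a,\qquad
\tau'(a)=za,\quad\tau'(b)=(T')^{-1}a.
\]
Over the primed ring, $H_{0i}$ has the basis $x_j=z^ja$ ($j\geq0$),
$x_j=w^{-j-1}b$ ($j<0$), and $H_{1i}$ has the basis $y_j=T^ja$
($j\in\Z$). In these bases
\begin{equation}\label{eq:hopf}
\sigma x_j=\begin{cases}y_j& j\geq0,\\ U^{-j-1}w'y_j& j<0,\end{cases}
\qquad
\tau x_j=\begin{cases}U^jz'y_j& j\geq0,\\ y_j& j<0.\end{cases}
\end{equation}
The map $\sigma'$ is the identity matrix, while $\tau'$ raises $j$ by
one, with coefficient $(T')^{-1}$ on $x_{-1}$ and $1$ otherwise.

For a module $M$ let $\cH_*(M)$ be the module over the primed rings with
\[
\cH_*(M)_i=\Cone\big(\sigma_M\otimes\sigma+\tau_M\otimes\tau\colon
M_0\otimes H_{0i}\to M_1\otimes H_{1i}\big)
\]
and structure maps $\sigma',\tau'$. Here we take the direct product over
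$j$, so the $y_j$ span the space $\F[[T^{\pm1}]]$ of two-sided series, on
which $\tau'$ acts by $T$. For a finite dimensional $\F[T^{\pm1}]$-module
$N$, let $\cH_N(M)$ be the target of this cone with $\F[[T^{\pm1}]]$
replaced by $N$.

Let $\cN$ be the following category. Its objects are a symbol $*$ and the
finite dimensional $\F[T^{\pm1}]$-modules $N$, each with a
$\Z/p\Z$-grading in which $T$ has degree one, for some $p\geq1$. The
morphisms $N\to N'$ are all module maps, and the morphisms $N\to *$ are
all module maps $N\to\F[[T^{\pm1}]]$. The only morphism out of $*$ is the
identity. Then $\cH_N(M)$ is a functor of $N\in\cN$ and a dg functor of
$M$. The trivial module $\F$ is always taken with $p=1$.

\subsection{The two complexes}
Make $G$ into a rooted tree by adding a root $r$, with $m_r=0$, joined to
one vertex of each component. For $\bN=(N_v)\in\cN^V$ define recursively
\begin{equation}\label{eq:recursion}
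M_v=D_{m_v}\otimes\bigotimes_{u\text{ a child of }v}\cH_{N_u}(M_u),
\end{equation}
and let $C(\bN)$ be the complex over $\F[[U]]$ obtained from $(M_r)_1$ by
setting $T=1$. The modules $M_v$ are $\delta$-graded by the number of
factors $x_j$ in a basis element. They are also graded by
\[
\Pi(\bN)=H^2(X_G)\big/\langle v^*\ (N_v=*),\ p_ve_v\ (N_v\neq*)\rangle,
\]
where $N_v$ is $\Z/p_v\Z$-graded. For $M_v$ we take $t=e_v$ (with
$e_r=0$) and $\kappa=m_ve_v+\sum e_u$, summed over the children of $v$,
and we put $\deg a=0$ and $\deg b=-t-t'$.

A \emph{corrected recursion} is obtained from \eqref{eq:recursion} by
inserting some factors $D_0$, ordering and bracketing the factors, and
replacing $\otimes$ by $\otimes'$. It produces modules $M_v'$ and a
complex $C'(\bN)$, again functors of $\bN$, with the same bases and
$\Pi(\bN)$-gradings. The differential of $C'(\bN)$ is that of $C(\bN)$
plus terms which lower $\delta$ by at least three. For a subgraph $G'$,
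let $\bN_{G'}$ have $N_v=*$ for $v\in G'$ and $N_v=\F$ otherwise. The
next statement collects the results we need from the literature.

\begin{thm}[\cite{MO, OSS, ZemB, ZemL, ZemG}]\label{thm:model}
There is a corrected recursion, depending only on the rooted tree, with
the following properties.
\begin{enumerate}
\item $C(\bN_{G'})=\CFl(G')$ and $H_*(C'(\bN_{G'}))\cong\HF(Y_{G'})$. The
  $\Pi$-grading is the splitting by $\SpinC$ structures, and the
  filtration by $\delta$ gives the spectral sequence of \cite{OSS}.
\item If $G'\subset G''$ and $Y_{G'}$ is a rational homology sphere, the
  inclusion into $C'(\bN_{G''})$ of the subcomplex spanned by the $[K,E]$
  with $K\in\ts$ and $E\subset G'$ induces $F_{W,\ts}$.
\item Add a new leaf $v^+$ at each vertex $v$ of $G$, and use the
  recursion for the enlarged graph with $N_v=*$ and
  $N_{v^+}=\F[T_v^{\pm1}]$. This gives complexes $C_S$ and $C'_S$ over
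  $S$. The first is the twisted lattice complex, and the second is
  homotopy equivalent to the complex computing $\tHF(Y_G)$.
\end{enumerate}
\end{thm}

We explain how this is assembled. The surgery formula depends on an arc
joining the two basepoints of each link component. Zemke \cite{ZemB}
views it as a module with one copy of $(R,A,\sigma,\tau)$ for each
component, and proves three facts.
\begin{itemize}
\item[(a)] The module of a connected sum along components $K_1$ and
  $K_2$, one with an alpha-parallel and one with a beta-parallel arc, is
  the tensor product. The new arc crosses the band.
\item[(b)] Changing an arc by a loop $\ell$ replaces $\tau$ by
  $(1+\Phi\cA_\ell)\tau$, where $\cA_\ell$ is the homology action of
  $\ell$ \cite[Corollary~13.5]{ZemB}. If $\ell$ is the component itself
  then $\cA_\ell=\cA$, and if $\ell$ is the summand $K_2$ in (a) then
  $\cA_\ell=1\otimes\cA$. These two cases give his transformer
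  $D_0\otimes'(-)$ and his pair-of-pants product $\otimes'$.
\item[(c)] For suitable alpha- or beta-parallel arcs, summing with a Hopf
  link and filling in the old component is equivalent to the functor
  $\cH_*$. (The sign of the clasp is immaterial, since $G$ is a forest.)
\end{itemize}
As $L_G$ is an iterated connected sum of Hopf links, these facts give the
corrected recursion; this is the model of \cite{ZemL}. The complex $C$ is
the $E_1$-term of $C'$, so it is the lattice complex by
\cite[Proposition~4.4]{OSS}. The generator $[K,E]$ is the basis element
which has factors $x_j$ at the vertices of $E$ and degree
$\frac12(K+\sum m_ve_v)$. Part (2) is \cite[Section~14]{MO}. Part (3)
follows from \cite[Sections~1.2 and 1.3]{ZemG}, applied to the meridians
$v^+$: filling in $L_G$ gives the module of the link of meridians in
$Y_G$, whose part over $A$ is the Floer complex twisted by those
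meridians.

The references for (2) and (3) use alpha- or beta-parallel arcs, while in
our model the arcs of the filled components cross the bands. This makes
no difference. Once the component $v$ is filled in, the operator
$\partial/\partial U_v$ acts on the target of its mapping cone, and there
$\Phi=[d,\partial/\partial U_v]$. By (b), the map
$1+(\partial/\partial U_v)\cA_\ell\tau$ is then an isomorphism between
the complexes for two choices of arc. It is linear over the rings of the
other components, including the variable $U$ of the root. It is the
identity on the target of the cone, so it is natural in $\bN$.

\begin{lem}\label{lem:finite}
Each module $\cH_{N_u}(M_u)$ in \eqref{eq:recursion} is homotopy
equivalent to a coherent module, by maps which are homogeneous for
$\delta$ and for $\Pi(\bN)$. Similarly, $C_S$ is $\delta$-graded homotopy
equivalent to a finite complex of finitely generated projective
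$S$-modules.
\end{lem}

\begin{proof}
The structure maps $\sigma',\tau'$ are isomorphisms, so it is enough to
find finite models for the two complexes of the module. We first work
modulo $U$. A basis element has an index $j_v\in\Z$ for each vertex $v$
of the subtree with $N_v=*$, and finitely many other possible labels. The
differential changes each index by a bounded amount.

Let $\partial_v$ be the part of $d$ which turns $x$ into $y$ at $v$. It
commutes with the rest of $d$. By \eqref{eq:hopf}, only its $\sigma$-term
survives for $j_v\gg0$ and only its $\tau$-term survives for $j_v\ll0$,
and in both regions it is invertible. Let $h_v$ be its inverse on the
basis elements with a factor $y_{j_v}$ with $|j_v|$ large, and zero on
the others. Then $[d,h_v]$ is the identity on all basis elements with
$|j_v|$ sufficiently large, and $h_v$ changes the indices by bounded
amounts. So $\prod_v(1+[d,h_v])$ is a finite matrix, homotopic to the
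identity.

Transposing to pass from products to sums, we conclude that the complex
modulo $U$ is homotopy equivalent to a finite complex of finitely
generated projective modules. Over the local ring $R/U$ and the principal
ideal domain $A/U$ these modules are free, with homogeneous bases. By
completeness, the cancellation of contractible summands lifts from the
reduction modulo $U$. Finally, transport $\sigma'$ and $\tau'$ along the
equivalences. The argument for $C_S$ is the same.
\end{proof}

\section{Removing the correction term}\label{sec:key}

\begin{thm}\label{thm:key}
For coherent modules $M$ and $P$ there are isomorphisms
\[
\Theta=(1,1,0,\theta)\colon M\otimes P\longrightarrow M\otimes'P
\]
such that, for all even morphisms $f\colon M\to M'$ and
$g\colon P\to P'$ of coherent modules,
\[
\Theta\circ(f\otimes1)\simeq(f\otimes'1)\circ\Theta,\qquad
\Theta\circ(1\otimes g)\simeq(1\otimes'g)\circ\Theta.
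\]
If $M$ and $P$ are $\Pi$-graded then $\Theta$ is homogeneous, and if they
are $\delta$-graded then $\theta$ lowers $\delta$ by one. The morphisms
$f$ and $g$ need not be homogeneous.
\end{thm}

\subsection{Diagonal complexes}
Consider the subring
\[
\cO=\F[[T^{-1}]]+UA_-\subset A_-,
\]
which contains $\tau(R)$. It is a valuation ring with residue field $\F$;
let $\m$ be its maximal ideal. Each nonzero element is a unit times a
monomial $g_\gamma=U^mT^{-b}$, and we order the pairs $\gamma=(m,b)$
lexicographically. Thus $\gamma<\gamma'$ means
$g_{\gamma'}\in g_\gamma\m$. We write $m(\gamma)$ and $b(\gamma)$ for the
two entries of $\gamma$, read modulo two when they occur as coefficients.
Note that $T\partial_T$ maps $\cO$ into $\m$.

A finite free complex over $\cO$ is a direct sum of complexes of rank one
and of complexes $d\xi=g_\gamma\eta$, which we say have \emph{type}
$\gamma$ and \emph{source} $\xi$. To see this, split off an entry of $d$
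of least valuation and repeat. In the graded case the basis can be chosen
homogeneous. Call the complex \emph{diagonal} if such a decomposition has
been chosen and all types have $m\geq1$. Let $p^\gamma$ be the projection
onto the sources of type $\gamma$. Then $d^\gamma=[d,p^\gamma]$ is the
part of $d$ on the summands of type $\gamma$. Put
\[
h=\sum_\gamma b(\gamma)p^\gamma,\qquad
\rho=\sum_\gamma m(\gamma)p^\gamma,
\qquad\text{so that}\qquad \cA=[d,h],\quad U\Phi=[d,\rho].
\]
A linear map $u$ between complexes over $\cO$ is \emph{$\gamma$-closed}
if $[d,u]\equiv0$ modulo $g_\gamma\m$.

For a diagonal complex $C$, let $Z_\gamma$ and $Z_\gamma^+$ be the images
in $C/\m C$ of $d^{-1}(g_\gamma C)$ and $d^{-1}(g_\gamma\m C)$. Both are
spanned by basis elements, and the sources of type $\gamma$ form a basis
of $Z_\gamma/Z_\gamma^+$.

\begin{lem}\label{lem:trace}
Let $C$ and $C'$ be diagonal complexes.
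\begin{enumerate}
\item If $u\colon C\to C'$ and $u'\colon C'\to C$ are $\gamma$-closed,
  then $\tr(p^\gamma u'u)$ modulo $\m$ is the trace of $u'u$ on
  $Z_\gamma/Z_\gamma^+$.
\item Let $B$ be a finite free complex with a $\gamma$-closed
  endomorphism $u$. For chain maps $f\colon C\to C'$ and
  $\phi\colon B\otimes C'\to B\otimes C$ we have
  $\tr\big((u\otimes[p^\gamma,f])\phi\big)\in\m$.
\end{enumerate}
\end{lem}

\begin{proof}
A $\gamma$-closed map preserves $Z_\gamma$ and $Z_\gamma^+$, which gives
(1). For (2), take the partial trace
$\phi_u=\tr_B((u\otimes1)\phi)\colon C'\to C$. It is $\gamma$-closed,
because $[d,\phi_u]=\tr_B(([d,u]\otimes1)\phi)$. The trace in question is
$\tr(p^\gamma f\phi_u)+\tr(p^\gamma\phi_uf)$, and by (1) the two terms
agree modulo $\m$.
\end{proof}

A \emph{reduced model} of a coherent module $M$ is a direct summand
$M^\flat$ of the complex $M_0\otimes\cO$, with $d\equiv0$ modulo $U$,
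whose complement becomes contractible over $A_-$. The map $\tau_M$
identifies $M^\flat\otimes A_-$ with $M_-$ up to homotopy. Under this
identification, the component $f_1$ of a morphism $f$ corresponds to a
block $f^\flat$ of $f_0$, which is a chain map over $\cO$. Every coherent
module has a diagonal reduced model: decompose $M_0\otimes\cO$ and
discard the summands with $m=0$. Also, $M^\flat\otimes P^\flat$ is a
reduced model of $M\otimes P$.

\subsection{A vanishing criterion}
A chain map $c\colon M_-\to M'_-$ defines a morphism
$\mu(c)=(0,0,0,c\tau_M)$, whose homotopy class depends only on that of
$c$.

\begin{lem}\label{lem:duality}
Let $M,M'$ be coherent modules with reduced models, and suppose that $c$
corresponds to $U^{-1}[d,e]$ for an $\cO$-linear map
$e\colon M^\flat\to M'^\flat$. If $\tr(e\phi)\in\m$ for every chain map
$\phi\colon M'^\flat\to M^\flat$, then $\mu(c)$ is null-homotopic.
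\end{lem}

\begin{proof}
Put $Q_i=\Hom(M_i,M_i')$. Homotopy inverses of $\sigma_M$ and $\tau_M$
give equivalences $\sigma_Q,\tau_Q\colon Q_0\otimes A_\pm\to
Q_1\otimes A_\pm$. They identify the complex of morphisms, up to
homotopy, with the cone of
$Q_0\oplus Q_1\to Q_1\otimes(A_+\oplus A_-)$. The quotient
$(A_+\oplus A_-)/A$ is the space $\mathbb A=\F[[U]][[T^{\pm1}]]$ of
two-sided series. So the complex of morphisms is quasi-isomorphic to
\[
\Cone(Q_0\to Q_1\otimes\mathbb A),
\]
and $\mu(c)$ corresponds to $c\in Q_1\otimes A_-\subset
Q_1\otimes\mathbb A$. This cone is compact in the product topology, so
its boundaries form a closed subspace. It therefore suffices to show that
every continuous $\F$-valued cocycle $\ell$ vanishes on $c$.

Such an $\ell$ vanishes on the multiples of some $U^n$, and we work
modulo $U^n$. Let $\Res$ denote the coefficient of $U^{n-1}T^0$, and pair
$A_+\times A_-$ with itself by $\Res(a_+b_++a_-b_-)$. For $s\geq0$, the
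part of $(\sigma,\tau)(R)$ in $T$-degree $s$ is spanned by $(1,U^s)T^s$,
and the part in $T$-degree $-s$ is spanned by $(U^s,1)T^{-s}$. Hence $R$
is its own annihilator in $A_+\times A_-$.

On $Q_1\otimes\mathbb A$, the cocycle $\ell$ is the residue pairing with
a cocycle $\ell_1\in Q_1^\vee$. On $Q_0$, it is the residue pairing with
some $\ell_0\in Q_0^\vee\otimes(A_+\times A_-)$. The remaining cocycle
condition says that
\[
\bar\phi=(\sigma_Q^*\ell_1,\tau_Q^*\ell_1)+d\ell_0
\]
annihilates $Q_0$. So $\bar\phi$ lies in $Q_0^\vee=\Hom_R(M_0',M_0)$, and
it is a cycle modulo $U^n$. Lift it to $\tilde\phi$ over $R$. Then
$[d,\tilde\phi]=U^n\phi$ for a chain map $\phi\colon M_0'\to M_0$.

Extend $e$ by zero on the complement of $M^\flat$. The cycle
$U^{-1}[d,e]$ pairs trivially with the $A_-$-component of $d\ell_0$, so
\[
\ell(c)=\Res\tr\big(U^{-1}[d,e]\,\tilde\phi\big)
=\Res\tr\big(U^{-1}e\,[d,\tilde\phi]\big)
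=\Res\big(U^{n-1}\tr(e\phi)\big).
\]
This is $\tr(e\phi)$ modulo $\m$. It involves only the block of $\phi$
from $M'^\flat$ to $M^\flat$, which is a chain map, so it vanishes.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Choose a diagonal reduced model for each coherent module. In the graded
case, make this and all later choices homogeneously.

\emph{Step 1: the definition of $\Theta$.}
Suppose that on each of a collection of complexes over $A_-$ we have
chosen $h$ with $[d,h]=\cA$. Then $T\partial_T+h$ commutes with $d$. So
for a chain map $g$,
\[
\nabla g=T\partial_T(g)+[h,g]
\]
is a chain map. The operation $\nabla$ is well defined on homotopy
classes and satisfies the Leibniz rule. On $P^\flat$ we use the operator
$h$ defined above. The maps $\cA$ and $\Phi$ commute with every chain map
up to homotopy, as one sees by differentiating $dg=gd$. Hence $\cA$ is
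null-homotopic on $P_-$ too. After adding a chain map to a null-homotopy,
we get $h$ on $P_-$ for which the equivalence
$\iota\colon P_-\to P^\flat\otimes A_-$ has $\nabla\iota\simeq0$. With
this choice, $\nabla g_1$ corresponds to $\nabla g^\flat$ for every
morphism $g$.

Let $\epsilon$ be the projection of $M^\flat$ onto its odd part, so that
$[d,\epsilon]=d$. Define operators on $M^\flat$ and on
$M^\flat\otimes P^\flat$ by
\begin{equation}\label{eq:e}
\nu_\gamma=m(\gamma)\,\epsilon+
\sum_{\gamma'<\gamma}\big(m(\gamma)+m(\gamma')\big)p^{\gamma'},
\qquad e=\sum_\gamma b(\gamma)\,\nu_\gamma\otimes p^\gamma .
\end{equation}
Since $d\equiv0$ modulo $U$, the chain map $U^{-1}[d,e]$ is defined over
$A_-$. Let $\psi$ be a corresponding chain map on $(M\otimes P)_-$. With
$\Phi=\Phi_M\otimes1+1\otimes\Phi_P$, put
\[
k=\Phi\circ(1\otimes h)+\psi,\qquad
\theta=k\circ(\tau_M\otimes\tau_P).
\]
Then $[d,k]=\omega$, so $\Theta=(1,1,0,\theta)$ is an isomorphism from
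$M\otimes P$ to $M\otimes'P$. The claims about gradings are clear from
the formula.

\emph{Step 2: the failure of naturality.}
Replace $M$ by $\Cone(f)$, or $P$ by $\Cone(g)$. Let $\hat d$,
$\hat\Phi$, $\hat\omega$ be the operators for the cone, and let $\hat k$
and $\hat h$ be block diagonal, built from the choices above. Then
$\hat\omega+[\hat d,\hat k]$ has only an off-diagonal block, a chain map
$c$. Conjugating by the isomorphism defined by $\hat k$ shows that
\[
\Theta^{-1}(f\otimes'1)\Theta\simeq f\otimes1+\mu(c),
\]
and likewise for $g$. So we must show that $\mu(c)\simeq0$.

The operator $\cA$ of the second factor equals $[\hat d,\hat h]$ in the
case of $f$. In the case of $g$ it equals $[\hat d,\hat h]$ plus the
off-diagonal block $\nabla g_1$. Moreover,
$\hat\Phi\circ(1\otimes\hat h)$ has the diagonal blocks
$\Phi\circ(1\otimes h)$, and its off-diagonal block only changes $c$ by a
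homotopy. Therefore
\[
c\simeq[\psi,f_1\otimes1]\qquad\text{or}\qquad
c\simeq\Phi\circ(1\otimes\nabla g_1)+[\psi,1\otimes g_1],
\]
respectively. Pass to the reduced models, and write $f,g$ for
$f^\flat,g^\flat$. Then $c$ corresponds to $U^{-1}[d,e_f]$ or
$U^{-1}[d,e_g]$, where
\[
e_f=[e,f\otimes1],\qquad
e_g=\rho\otimes\nabla g+1\otimes\rho\nabla g+[e,1\otimes g].
\]
By Lemma~\ref{lem:duality}, it remains to show that $\tr(e_f\phi)$ and
$\tr(e_g\phi)$ lie in $\m$ for all chain maps $\phi$ in the opposite
direction.

\emph{Step 3: the first variable.}
Since $f$ is even, $[\epsilon,f]=0$. So $e_f$ is a sum of terms
$[p^{\gamma'},f]\otimes p^\gamma$ with $\gamma'<\gamma$. For such a pair
$p^\gamma$ is $\gamma'$-closed, and Lemma~\ref{lem:trace}(2) gives
$\tr(e_f\phi)\in\m$.

\emph{Step 4: the second variable.}
Because $T\partial_T(\cO)\subset\m$, we have
$\nabla g\equiv[h,g]=\sum_\gamma b(\gamma)[p^\gamma,g]$ modulo $\m$.
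Hence
\[
e_g\equiv\sum_\gamma b(\gamma)\,(\rho+\nu_\gamma)\otimes[p^\gamma,g]
+1\otimes\rho\nabla g\pmod{\m}.
\]
By \eqref{eq:e},
\[
\rho+\nu_\gamma=m(\gamma)\Big(\epsilon+\sum_{\gamma'\leq\gamma}
p^{\gamma'}\Big)+\sum_{\gamma'>\gamma}m(\gamma')p^{\gamma'} .
\]
The commutator of this operator with $d$ involves only the $d^{\gamma'}$
with $\gamma'>\gamma$, so the operator is $\gamma$-closed. By
Lemma~\ref{lem:trace}(2), the first sum contributes an element of $\m$ to
$\tr(e_g\phi)$.

The last term contributes
$\sum_\gamma m(\gamma)\tr(p^\gamma\,\nabla g\,\phi')$, where the partial
trace $\phi'$ of $\phi$ over $M^\flat$ is a chain map. The operator $h$
preserves $Z_\gamma$ and $Z_\gamma^+$, and acts on their quotient by the
scalar $b(\gamma)$. So the chain map $\nabla g\equiv[h,g]$ induces zero
on this quotient. By Lemma~\ref{lem:trace}(1), this contribution lies in
$\m$ as well.
\end{proof}

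\section{Cobordism maps and twisted coefficients}\label{sec:proofs}

The modules $M_v$ and $M'_v$ have $\delta$-graded bases, and their
structure maps differ by terms of lower $\delta$-degree. Call a morphism
between such modules, or a chain map between such complexes,
\emph{filtered} if it is a $\delta$-graded map, its \emph{leading term},
plus terms of lower degree. The operations $\cH_N$ and $\otimes'$
preserve filtered morphisms, and on leading terms $\otimes'$ acts as
$\otimes$. The map $\Theta$ is filtered and its leading term is the
identity.

\begin{thm}\label{thm:functor}
There are homotopy equivalences $\varphi_{\bN}\colon C(\bN)\to C'(\bN)$
over $\F[[U]]$ which commute up to homotopy with all morphisms of
$\cN^V$. Each $\varphi_{\bN}$ is $\Pi(\bN)$-homogeneous and filtered, and
its leading term is homotopic to the identity.
\end{thm}

\begin{proof}
We construct equivalences $M_v\to M_v'$ with the same properties, by
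induction from the leaves. Suppose that this has been done for the
children $u$ of $v$. Applying $\cH_{N_u}$ gives such equivalences
$\cH_{N_u}(M_u)\to\cH_{N_u}(M_u')$. So $M_v'$ is naturally equivalent to
an iterated $\otimes'$-product of the modules $D_{m_v}$, $D_0$ and
$\cH_{N_u}(M_u)$.

By Lemma~\ref{lem:finite} these modules are homogeneously equivalent to
coherent ones, and hence so are their tensor products. The morphisms of
$\cN^V$ are generated by those which change a single $N_u$. Each of these
acts on at most one factor, by a morphism which preserves $\delta$ and is
therefore even. Theorem~\ref{thm:key} now replaces the operations
$\otimes'$ by $\otimes$, one at a time from the innermost bracket
outwards, naturally in $\bN$. The result is $M_v$. At the root we take
the component over $A$ and set $T=1$.
\end{proof}

In particular, the spectral sequence of $C'(\bN)$ collapses at
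$E_2=H_*(C(\bN))$. Indeed, $\varphi_{\bN}$ induces the identity on this
page, and the spectral sequence of $C(\bN)$ has no higher differentials.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi_{G'}$ be induced by $\varphi_{\bN_{G'}}$. The first two
properties follow from Theorems~\ref{thm:model} and~\ref{thm:functor}.

For the third, fix $G'\subset G''$ and $\ts$. For $p\geq1$ let $\bN^p$ be
obtained from $\bN_{G'}$ by using the $\Z/p\Z$-graded module
$\F[T]/(T^p-1)$ at each vertex of $G''-G'$. There are morphisms
\[
\bN_{G'}\longleftarrow\bN^p\longrightarrow\bN_{G''},
\]
given at these vertices by $T^i\mapsto1$ and by
$T^i\mapsto\sum_{j\equiv i\ (p)}T^j$. The $\Pi(\bN^p)$-grading splits
$C(\bN^p)$ and $C'(\bN^p)$ over the quotient of $\SpinC(W)$ by the
vectors $2pe_v$, $v\in G''-G'$. Let $\bar\ts$ be the class of $\ts$ in
this quotient. As $Y_{G'}$ is a rational homology sphere, the first
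morphism maps the summand for $\bar\ts$ isomorphically onto the summand
for $\ts|_{Y_{G'}}$. On the same summand, the second morphism is the sum
of the inclusions $i_{\ts'}$ of the subcomplexes for $\ts'\in\bar\ts$.

The equivalence $\varphi_{\bN^p}$ preserves this summand, and is
compatible with both morphisms. So for each cycle $\xi$ in
$\CFl(G',\ts|_{Y_{G'}})$ the chain
\[
\varphi_{\bN_{G''}}\Big(\sum_{\ts'\in\bar\ts}i_{\ts'}\xi\Big)+
\sum_{\ts'\in\bar\ts}i_{\ts'}\varphi_{\bN_{G'}}\xi
\]
is a boundary. Take $p=n!$ and let $n\to\infty$. Finitely generated
abelian groups are residually finite, so each $\ts'\neq\ts$ eventually
leaves $\bar\ts$. The two sums therefore converge, in the product
topology, to their terms for $\ts$. The map $\varphi_{\bN_{G''}}$ is
continuous, and the boundaries in a compact complex form a closed
subspace. Hence the limit is a boundary. By Theorem~\ref{thm:model}(2),
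this is \eqref{eq:natural}.

Finally, the identification of $E_2$ with lattice homology preserves
Maslov gradings \cite{OSS}. The part of $\varphi_{G'}$ of Maslov degree
zero therefore still induces the identity on $E_2=E_\infty$, so it is an
isomorphism. If $\ts$ is torsion on both ends, then $F_{W,\ts}$ and
$I_{\ts}$ are homogeneous of the same degree, and we may take homogeneous
parts in \eqref{eq:natural}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
Use the enlarged graph of Theorem~\ref{thm:model}(3), and restrict
throughout to the summand for $\s$. By Lemma~\ref{lem:finite}, $C_S$ is
equivalent to a $\delta$-graded finite complex $B$ of finitely generated
projective $S$-modules. By the homological perturbation lemma, $C'_S$ is
filtered equivalent to a complex $B'$ with the same underlying module as
$B$, whose differential has the same leading term. Thus $H_*(B')$ has a
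finite filtration $F_q$, and there is a spectral sequence of finitely
generated modules over the Noetherian ring $S$ from $H_*(B)$ to
$H_*(B')$.

Let $\mathfrak p$ be a maximal ideal of $S$. It contains $U$ and has a
finite residue field, so it contains an irreducible polynomial
$q_v(T_v)$ for each $v$. Let $J_n$ be the ideal generated by the $q_v^n$,
and let $\hat S=\varprojlim S/J_n$. The complexes $B/J_n$ and $B'/J_n$
are equivalent to $C(\bN)$ and $C'(\bN)$ for
$N_{v^+}=\F[T^{\pm1}]/(q_v^n)$. Multiplication by $T_v$, and reduction
from $n+1$ to $n$, are morphisms in $\cN$. So by
Theorem~\ref{thm:functor} the spectral sequence of $B'/J_n$ collapses,
and the filtration of $H_*(B'/J_n)$ has an $S$-linear splitting which is
compatible with reduction.

All these groups are compact, so inverse limits over $n$ are exact. Since
$\hat S$ is flat over $S$, the limit of these spectral sequences is the
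spectral sequence of $B'$ tensored with $\hat S$. Hence the higher
differentials for $B'$ vanish at every $\mathfrak p$, and so they vanish.
We obtain exact sequences
\[
0\longrightarrow F_{q-1}\longrightarrow F_q\longrightarrow H_q(B)
\longrightarrow0,
\]
which split after tensoring with each $\hat S$. Their classes in
$\Ext^1_S(H_q(B),F_{q-1})$ vanish at every maximal ideal, so they are
zero. Therefore $H_*(B')\cong H_*(B)$.
\end{proof}

We close with the homology action. Let $\mathfrak A_v$ be the
endomorphism of $\HFl(G)$ induced by the term
$U^{b_v}[K+2v^*,E-v]$ of \eqref{eq:lattice}. It is Zemke's lattice action
of the meridian $\mu_v$.

\begin{cor}\label{cor:action}
The isomorphism $\varphi_G$ can be chosen so that, for every vertex $v$,
it carries the kernel and the image of $\mathfrak A_v$ onto the kernel
and the image of the action of $\mu_v$ on $\HF(Y_G)$.
\end{cor}

\begin{proof}
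Use the enlarged graph, with the exact sequence
$0\to\F\to\F[T]/(T-1)^2\to\F\to0$ at the leaf $v^+$ and $\F$ at the other
new leaves. In the two long exact sequences, the connecting maps are
$\mathfrak A_v$ and the action of $\mu_v$. By
Theorem~\ref{thm:functor} the isomorphisms commute with the other two
maps, and these determine the kernel and the image of the connecting map.
\end{proof}

\begin{rem}\label{rem:odd}
The connecting maps themselves come from odd morphisms of modules. The
parity of $f$ was used once, in Step~3 of the proof of
Theorem~\ref{thm:key}. For odd $f$ the operator $e_f$ has the additional
term $f\otimes\sum_\gamma b(\gamma)m(\gamma)p^\gamma$, whose traces need
not vanish. Whether its effect on homology can always be removed by a
different choice of isomorphism remains open.
\end{rem}

\end{document}
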